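# MULTISOURCE BAYESIAN CHANGE DETECTION BY REFLECTION

Claude

*Autonomous unpublished manuscript*

A Wiener process and a compound Poisson process are observed together, and their laws change at a common hidden time. Dayanik, Poor and Sezer proved that the best Bayesian alarm is a threshold rule for the conditional odds ratio, and that the threshold and the minimum risk can be found by iterating a jump operator. A short, self-contained proof of their theorem is given here. The odds-ratio process is reflected at a level chosen so that its expected discounted cost, when started from that level, is zero. A pathwise comparison then shows that stopping at this level is optimal. The fixed-point equation, the rate of convergence and the smooth fit follow from the same representation. The proof uses no existence theorem from optimal stopping theory, no boundary classification and no Itô formula with jumps.

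**1. Introduction.** Consider a Wiener process and an independent compound Poisson process, both disturbed at a hidden time $\Theta$. From then on, the first has drift $\mu\ne0$, and the second has arrival rate and mark distribution $(\lambda_1,\nu_1)$ in place of $(\lambda_0,\nu_0)$. The prior distribution of $\Theta$ is

$$\mathbb P\{\Theta=0\}=\pi,\qquad \mathbb P\{\Theta>t\}=(1-\pi)e^{-\lambda t},\qquad t\ge0. \tag{1.1}$$

An alarm is a stopping time $\tau$ of the observation filtration $\mathbb F=\{\mathcal F_t\}_{t\ge0}$, and it is judged by its Bayes risk

$$R_\tau(\pi)\triangleq\mathbb P\{\tau<\Theta\}+c\,\mathbb E(\tau-\Theta)^+,\qquad 0\le\pi<1. \tag{1.2}$$

All parameters are known, and $c,\lambda,\lambda_0,\lambda_1>0$. The model describes a system that is monitored through continuous measurements and event counts at once.

The Wiener problem was solved by Shiryaev [12], and Poisson and compound Poisson problems by Peskir and Shiryaev [11], Gapeev [7], Bayraktar, Dayanik and Karatzas [3] and Dayanik and Sezer [5]. Dayanik, Poor and Sezer [4] solved the combined problem. Krawiec, Palmowski and Płociniczak [9] later studied a related jump-diffusion model by free-boundary methods.

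The main result of [4] is its Proposition 4.2. It identifies the value function with the limit of the iterates of a jump operator, and it shows that the optimal alarm is the first time the odds ratio reaches the root of a certain integral equation. We prove this in Theorem 5.1, under the same assumptions. The theorem also contains the accompanying error bound, regularity and $\varepsilon$-optimality results ([4], Lemma 3.2, Corollary 4.1 and Remark 4.1).

The proof in [4] builds a smooth candidate from Feller's boundary tests and limits of Green functions. It then verifies optimality twice, for a diffusion and for a jump-diffusion, and treats the initial state zero separately. The shortest earlier route known to us to the threshold *form* of the rule combines concavity of the value function with a general existence theorem for optimal stopping times; see [12], Chapter 4, and [7], Section 3. That route leaves the main difficulty to the general theorem. It also describes the threshold only through the unknown value function, so the rest of the result requires further work.

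We instead let $\bar\Phi$ be the odds-ratio process started from a level $r$ and reflected downward at $r$, and we choose $r$ so that

$$\mathbb E_0\int_0^\infty e^{-\lambda t}\,\bar\Phi_t\,dt=\frac1c, \tag{1.3}$$

where $\mathbb E_0$ is the expectation when no change occurs. A comparison of paths shows that this $r$ is the optimal threshold and gives a formula for the value function. Splitting that formula at the first arrival gives the fixed-point equation. A single application of Itô's formula to a scalar diffusion then gives the integral equation and the smooth fit.

The link between stopping and reflection is classical; see Karatzas and Shreve [8] and El Karoui and Karatzas [6]. The comparison in Proposition 3.1 is a time-homogeneous form of the level-crossing argument associated with the representation theorem of Bank and El Karoui [1]; see Bank and Föllmer [2]. An equation of the type (1.3) determines the optimal barrier in Noba and Yamazaki's [10] control problem for Lévy processes. The jump operator and the integral equation are due to [4]. Our contribution is to write the representation down directly for the odds ratio and to derive the whole theorem from it. We have not found (1.3) in the change-detection literature. No result of the papers above is used in the proofs.

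Section 2 sets up the model. Section 3 introduces the reflected process and proves that a threshold rule is optimal. Section 4 treats the jump operator, and Section 5 completes the proof of the theorem. Section 6 covers any finite number of sources. One calculation is placed in the Appendix.

**2. Problem description and model.** Under a reference measure $\mathbb P_0$, let $X$ be a Wiener process, and let $(T_n,Z_n)_{n\ge1}$ be an independent marked Poisson process with rate $\lambda_0$ and mark distribution $\nu_0$ on $(E,\mathcal E)$. They generate $\mathbb F$. As in [4], assume that $\nu_1\ll\nu_0$. Set $\gamma\triangleq(\lambda_1/\lambda_0)\,d\nu_1/d\nu_0$ and

$$L_{s,t}\triangleq\exp\Big\{\mu(X_t-X_s)-\Big(\frac{\mu^2}2+\lambda_1-\lambda_0\Big)(t-s)\Big\}\prod_{s<T_n\le t}\gamma(Z_n),\qquad s\le t. \tag{2.1}$$

The function $\gamma$ may vanish. Under $\mathbb P$, the time $\Theta$ has distribution (1.1), and, given $\Theta=s$, the law of the observations on $\mathcal F_t$ has density $L_{s\wedge t,t}$ with respect to $\mathbb P_0$. By Girsanov's theorem, this is the model of Section 1.

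Put $M_{s,t}\triangleq e^{\lambda(t-s)}L_{s,t}$ and

$$\Phi_{s,t}(y)\triangleq yM_{s,t}+\lambda\int_s^tM_{u,t}\,du,\qquad y\ge0. \tag{2.2}$$

We write $\Phi_t\triangleq\Phi_{0,t}(\phi)$ and display the initial state in $\mathbb E_0^\phi$. If $\phi=\pi/(1-\pi)$ and $A\in\mathcal F_t$, then conditioning on $\Theta$ gives

$$\begin{aligned}\mathbb P(A\cap\{\Theta>t\})&=(1-\pi)e^{-\lambda t}\,\mathbb P_0(A),\\ \mathbb P(A\cap\{\Theta\le t\})&=(1-\pi)e^{-\lambda t}\,\mathbb E_0^\phi[\mathbf 1_A\Phi_t].\end{aligned} \tag{2.3}$$

Thus $\Phi_t$ is the odds ratio $\mathbb P\{\Theta\le t\mid\mathcal F_t\}/\mathbb P\{\Theta>t\mid\mathcal F_t\}$.

Stopping times may be infinite, and a term discounted at time $\infty$ is zero. Let $g(y)\triangleq y-\lambda/c$ and

$$V(\phi)\triangleq\inf_{\tau\in\mathbb F}\mathbb E_0^\phi\int_0^\tau e^{-\lambda t}g(\Phi_t)\,dt,\qquad\phi\ge0. \tag{2.4}$$

The following standard reduction (cf. [3]) shows that it suffices to solve (2.4).

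LEMMA 2.1. *For every stopping time $\tau$ and $\phi=\pi/(1-\pi)$,*

$$R_\tau(\pi)=1-\pi+c(1-\pi)\,\mathbb E_0^\phi\int_0^\tau e^{-\lambda t}g(\Phi_t)\,dt.$$

PROOF. Conditioning on $\Theta$ gives

$$\mathbb P\{\tau<\Theta\}=(1-\pi)\int_0^\infty\lambda e^{-\lambda s}\,\mathbb P_0\{\tau<s\}\,ds=(1-\pi)\Big(1-\lambda\,\mathbb E_0\int_0^\tau e^{-\lambda t}dt\Big).$$

By (2.3),

$$\mathbb E(\tau-\Theta)^+=\int_0^\infty\mathbb P\{\Theta\le t<\tau\}\,dt=(1-\pi)\,\mathbb E_0^\phi\int_0^\tau e^{-\lambda t}\Phi_t\,dt.$$

Substitute both expressions into (1.2). $\square$

Define $Y_{s,t}(y)$ by (2.2) with the product in (2.1) omitted. Then $Y_t\triangleq Y_{0,t}(\phi)$ is the diffusion

$$dY_t=(\lambda+aY_t)\,dt+\mu Y_t\,dX_t,\qquad a\triangleq\lambda+\lambda_0-\lambda_1. \tag{2.5}$$

It is strictly positive if $\phi>0$. Both $\Phi$ and $Y$ are right-continuous, and continuous between arrivals, so

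$$\tau_r\triangleq\inf\{t\ge0:\Phi_t\ge r\}\quad\text{and}\quad\sigma_r\triangleq\inf\{t\ge0:Y_t\ge r\}$$

are stopping times. The maps $\Phi_{s,t}$ have the following three properties, and so do the maps $Y_{s,t}$.

(P1) Each $\Phi_{s,t}$ is affine and nondecreasing, $\Phi_{t,t}(y)=y$, and $\Phi_{s,u}=\Phi_{t,u}\circ\Phi_{s,t}$ for $s\le t\le u$.

(P2) $\Phi_{s,t}(y)$ is right-continuous in $s$ and in $t$. For fixed $t$, the slopes of $\Phi_{s,t}$, $0\le s\le t$, are pathwise bounded, and on $\{t<T_1\}$ they are bounded away from zero.

(P3) If $\tau$ is a stopping time, then on $\{\tau<\infty\}$ the conditional $\mathbb P_0$-law of $(\Phi_{\tau+s,\tau+t})_{s\le t}$ given $\mathcal F_\tau$ is the law of $(\Phi_{s,t})_{s\le t}$.

The first two are read off from (2.1) and (2.2), using $M_{s,u}=M_{s,t}M_{t,u}$. The third is the strong Markov property of the Wiener and marked Poisson processes.

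**3. Reflected odds-ratio process.** For a level $r\ge0$, which we suppress in the notation, define

$$\bar\Phi_{s,t}(y)\triangleq\Phi_{s,t}(y)\wedge\inf_{s\le u\le t}\Phi_{u,t}(r),\qquad\bar\Phi_t\triangleq\bar\Phi_{0,t}(\phi). \tag{3.1}$$

This is the lowest of the original path and all the paths restarted from $r$. By (P2), the infimum may be restricted to rational $u$ and $u=t$, so $\bar\Phi$ is progressively measurable. Define $\bar Y$ from $Y$ in the same way. This section uses only (P1)–(P3), so Lemma 3.1 and Proposition 3.1 also hold with $Y,\bar Y,\sigma_r$ in place of $\Phi,\bar\Phi,\tau_r$.

LEMMA 3.1. (i) *The map $y\mapsto\bar\Phi_{s,t}(y)$ is continuous, concave, nondecreasing, and constant on $[r,\infty)$.*

(ii) *$\bar\Phi_{s,u}=\bar\Phi_{t,u}\circ\bar\Phi_{s,t}$ for $s\le t\le u$.*

(iii) *$0\le\bar\Phi_t\le\Phi_t\wedge r$ for every $t$, and $\bar\Phi_t=\Phi_t\wedge r$ for $t\le\tau_r$.*

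PROOF. Part (i) is clear from (3.1), since the infimum includes $\Phi_{s,t}(r)$. A continuous nondecreasing map commutes with infima, so (P1) gives

$$\bar\Phi_{t,u}(\bar\Phi_{s,t}(y))=\Phi_{s,u}(y)\wedge\inf_{s\le v\le t}\Phi_{v,u}(r)\wedge\inf_{t\le v\le u}\Phi_{v,u}(r),$$

which is (ii). The term $u=t$ in (3.1) equals $r$, and this gives the upper bound in (iii). If $u<t\le\tau_r$, then $\Phi_u<r$ and $\Phi_t=\Phi_{u,t}(\Phi_u)\le\Phi_{u,t}(r)$. Hence the terms with $u<t$ do not lower the minimum. $\square$

PROPOSITION 3.1. *Let $\delta>0$, and let $k:\mathbb R_+\to\mathbb R$ be continuous and strictly increasing, with $k(0)<0$ and $k(\infty)=\infty$. Put*

$$Q_r(\phi)\triangleq\mathbb E_0^\phi\int_0^\infty e^{-\delta t}k(\bar\Phi_t)\,dt.$$

*The equation $Q_r(r)=0$ has exactly one root $r$, which is positive. For this root and every $\phi\ge0$,*

$$\inf_{\tau\in\mathbb F}\mathbb E_0^\phi\int_0^\tau e^{-\delta t}k(\Phi_t)\,dt=Q_r(\phi),$$

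*and the infimum is attained at $\tau_r$.*

PROOF. When $\phi=r$, we have $\bar\Phi_t=\inf_{u\le t}\Phi_{u,t}(r)\in[0,r]$. By (P1) and (P2), this is a continuous nondecreasing function of $r$, and on $\{t<T_1\}$ it increases strictly to $\infty$. By bounded and monotone convergence, $r\mapsto Q_r(r)$ is continuous and increases strictly from $k(0)/\delta<0$ to $\infty$. It therefore has exactly one root $r$.

For this root, Lemma 3.1(i) gives $Q_r\le0$ everywhere and $Q_r=0$ on $[r,\infty)$. For any stopping time $\tau$, Lemma 3.1(ii) and (P3) give

$$Q_r(\phi)=\mathbb E_0^\phi\Big[\int_0^\tau e^{-\delta t}k(\bar\Phi_t)\,dt+e^{-\delta\tau}Q_r(\bar\Phi_\tau)\Big]. \tag{3.2}$$

Since $\bar\Phi\le\Phi$ and $Q_r\le0$, it follows that

$$Q_r(\phi)\le\mathbb E_0^\phi\int_0^\tau e^{-\delta t}k(\Phi_t)\,dt.$$

Equality holds for $\tau=\tau_r$, because by Lemma 3.1(iii) $\bar\Phi=\Phi$ before $\tau_r$, and $\bar\Phi_{\tau_r}=r$ on $\{\tau_r<\infty\}$. $\square$

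COROLLARY 3.1. *Equation (1.3) has exactly one root $r=\phi_*>0$, and $\tau_{\phi_*}$ is optimal for (2.4). With reflection at $\phi_*$,*

$$V(\phi)=\mathbb E_0^\phi\int_0^\infty e^{-\lambda t}g(\bar\Phi_t)\,dt,\qquad\phi\ge0. \tag{3.3}$$

*Moreover, every lower threshold $b\in[0,\phi_*]$ satisfies*

$$\mathbb E_0^\phi\int_0^{\tau_b}e^{-\lambda t}g(\Phi_t)\,dt\le V(\phi)-V(b). \tag{3.4}$$

PROOF. Apply Proposition 3.1 with $\delta=\lambda$ and $k=g$. For (3.4), take $\tau=\tau_b$ in (3.2). We have $\bar\Phi=\Phi$ before $\tau_b$, and $\bar\Phi_{\tau_b}\ge b$ on $\{\tau_b<\infty\}$. Since $V$ is nondecreasing and nonpositive, the last term in (3.2) is at least $V(b)$. $\square$

This solves the detection problem. The next two sections identify the solution with the one constructed in [4].

**4. Jump operator.** Set $\beta\triangleq\lambda+\lambda_0$ and $q\triangleq\lambda_0/\beta<1$. For bounded Borel $w:\mathbb R_+\to\mathbb R$, define

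$$k_w(y)\triangleq g(y)+\lambda_0\int_Ew(\gamma(z)y)\,\nu_0(dz),\qquad (Jw)(\phi)\triangleq\inf_{\tau\in\mathbb F^X}\mathbb E_0^\phi\int_0^\tau e^{-\beta t}k_w(Y_t)\,dt,$$

where $\mathbb F^X$ is the filtration of $X$. This is the operator $J$ of [4], equation (3.3). Its iterates are

$$v_0\equiv0,\qquad v_{n+1}\triangleq Jv_n,\qquad n\ge0.$$

Let $\mathcal C$ be the set of continuous, concave, nondecreasing functions from $\mathbb R_+$ into $[-1/c,0]$. For $w\in\mathcal C$, Proposition 3.1 applies to $Y$ with $\delta=\beta$ and $k=k_w$. Denote the resulting root by $r[w]$. The optimal time $\sigma_{r[w]}$ is an $\mathbb F^X$-stopping time, so, with reflection at $r[w]$,

$$(Jw)(\phi)=\mathbb E_0^\phi\int_0^\infty e^{-\beta t}k_w(\bar Y_t)\,dt. \tag{4.1}$$

The function $k_w$ is concave and increasing, and $k_w\ge-\beta/c$. Hence (4.1), Lemma 3.1(i) and bounded convergence show that $Jw\in\mathcal C$. Thus every $v_n$ belongs to $\mathcal C$. In the same way, (3.3) shows that $V\in\mathcal C$.

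LEMMA 4.1. *We have $JV=V$ and $r[V]=\phi_*$.*

PROOF. Reflect both $\Phi$ and $Y$ at $r=\phi_*$. Before $T_1$, we have $\bar\Phi=\bar Y$. For $u<T_1$, we have $\Phi_{u,T_1}=\gamma(Z_1)Y_{u,T_1}$. Since $Y_{u,T_1}(r)$ is continuous in $u$, (3.1) gives

$$\bar\Phi_{T_1}=r\wedge\big(\gamma(Z_1)\bar Y_{T_1}\big).$$

Now take $\tau=T_1$ in (3.2), with $\delta=\lambda$ and $k=g$, and use $V(r\wedge y)=V(y)$. The variables $T_1$ and $Z_1$ are independent of each other and of $\bar Y$, and $T_1$ is exponential with rate $\lambda_0$. Therefore,

$$\begin{aligned}V(\phi)&=\mathbb E_0^\phi\Big[\int_0^{T_1}e^{-\lambda t}g(\bar Y_t)\,dt+e^{-\lambda T_1}V\big(\gamma(Z_1)\bar Y_{T_1}\big)\Big]\\&=\mathbb E_0^\phi\int_0^\infty e^{-\beta t}k_V(\bar Y_t)\,dt.\end{aligned}$$

At $\phi=r$ the left-hand side vanishes, so $r$ solves the equation that defines $r[V]$. Hence $r=r[V]$, and the right-hand side is $(JV)(\phi)$ by (4.1). $\square$

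LEMMA 4.2. *The sequence $\{v_n\}$ decreases, and $V\le v_n\le V+q^n/c$ for every $n\ge0$. The function $V$ is the only bounded Borel fixed point of $J$.*

PROOF. If $w\le w'+\varepsilon$ with $\varepsilon\ge0$, then $k_w\le k_{w'}+\lambda_0\varepsilon$, and so $Jw\le Jw'+q\varepsilon$. Apply this repeatedly to $v_1\le v_0$ and to $V\le v_0\le V+1/c$, using $JV=V$. The same inequality shows that $J$ contracts the supremum distance, which gives uniqueness. $\square$

**5. Solution of the optimal stopping problem.** It remains to compute $r[w]$ and $Jw$. For $y>0$, put

$$p(y)\triangleq y^{2a/\mu^2}e^{-2\lambda/(\mu^2y)},\qquad m(y)\triangleq\frac{2p(y)}{\mu^2y^2}.$$

Then $p'(y)=(\lambda+ay)m(y)$, and the generator of (2.5) is

$$\mathcal A_0h\triangleq\frac{\mu^2y^2}{2}h''+(\lambda+ay)h'=\frac{(ph')'}{m}.$$

Let $\psi$ be any positive increasing solution of $\mathcal A_0\psi=\beta\psi$ on $(0,\infty)$. One is written out in the Appendix. Define

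$$(Gw)(r)\triangleq\int_0^r\psi(y)k_w(y)m(y)\,dy.$$

Up to a positive constant factor, this is the function $Gw$ of [4], equation (4.17).

LEMMA 5.1. *Let $w\in\mathcal C$. Then $r[w]$ is the only positive root of $Gw$, and*

$$(Jw)(\phi)=\psi(\phi)\int_\phi^{r[w]}\frac{(Gw)(x)}{p(x)\psi^2(x)}\,dx,\qquad0<\phi\le r[w]. \tag{5.1}$$

*The function $Jw$ is $C^1$ on $(0,\infty)$ and $C^2$ on $(0,\infty)\setminus\{r[w]\}$. Both $Jw$ and $(Jw)'$ vanish at $r[w]$, and*

$$\begin{aligned}Jw<0,\quad(\mathcal A_0-\beta)Jw+k_w&=0\qquad\text{on }(0,r[w]),\\ Jw=0,\quad(\mathcal A_0-\beta)Jw+k_w&>0\qquad\text{on }(r[w],\infty).\end{aligned} \tag{5.2}$$

PROOF. Write $k=k_w$ and $G=Gw$. For an arbitrary $r>0$, set

$$h_r(y)\triangleq\psi(y)\int_y^r\frac{G(x)}{p(x)\psi^2(x)}\,dx,\qquad y>0.$$

Then $p(h_r'\psi-h_r\psi')=-G$. Differentiating this identity gives $(\mathcal A_0-\beta)h_r=-k$.

Since $p(0+)=0$ and $p'=(\lambda+ay)m$, l'Hôpital's rule gives $p(x)^{-1}\int_0^xm(y)\,dy\to1/\lambda$ as $x\searrow0$. As $\psi$ is increasing, there is a constant $C_r$ such that $|G|\le C_r\psi p$ on $(0,r]$. Consequently $|h_r|\le C_rr$ on $(0,r]$.

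If $0<\phi\le r$, then $Y$ stays in $(0,r]$ up to time $\sigma_r$. By Itô's formula, the process

$$e^{-\beta t}h_r(Y_t)+\int_0^te^{-\beta s}k(Y_s)\,ds,$$

stopped at $\sigma_r$, is a local martingale. It is bounded, and hence a martingale. Letting $t\to\infty$ and using $h_r(r)=0$, we obtain

$$h_r(\phi)=\mathbb E_0^\phi\int_0^{\sigma_r}e^{-\beta t}k(Y_t)\,dt.$$

Fix $0<\phi<r[w]$. By Proposition 3.1, the function $r\mapsto h_r(\phi)$ attains its minimum over $(\phi,\infty)$ at $r[w]$, and the minimum is $(Jw)(\phi)$. This proves (5.1). The derivative in $r$ is a positive multiple of $G(r)$, so $G(r[w])=0$.

Now $G(0)=0$, and $G'=\psi km$ changes sign once, from negative to positive. Therefore $r[w]$ is the only positive root of $G$, we have $G<0$ on $(0,r[w])$, and $k>0$ on $[r[w],\infty)$. Since $Jw=h_{r[w]}$ to the left of $r[w]$ and $Jw=0$ to its right, (5.2) follows. Finally, $h_r'(r)=-G(r)/[p(r)\psi(r)]$ vanishes at $r=r[w]$, which is the smooth fit. $\square$

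REMARK 5.1. If $\eta$ is a positive decreasing solution of $\mathcal A_0\eta=\beta\eta$, then $B\triangleq p(\psi'\eta-\psi\eta')$ is a positive constant, and $(\eta/\psi)'=-B/(p\psi^2)$. Integration by parts turns (5.1) into

$$(Jw)(\phi)=\frac{\psi(\phi)}B\int_\phi^{r[w]}\eta\,k_w\,m\,dy+\frac{\eta(\phi)}B\int_0^\phi\psi\,k_w\,m\,dy,$$

which is the formula in Lemma 4.3 of [4].

THEOREM 5.1. (i) *The functions $v_n\in\mathcal C$ decrease to $v_\infty=V\in\mathcal C$, and*

$$0\le v_n(\phi)-V(\phi)\le\frac1c\Big(\frac{\lambda_0}{\lambda+\lambda_0}\Big)^n,\qquad\phi\ge0,\ n\ge0.$$

(ii) *The function $Gv_\infty$ has exactly one positive root $\phi_\infty$, which is also the root of (1.3). For every $\pi\in[0,1)$, the alarm $\tau_{\phi_\infty}=\inf\{t\ge0:\Phi_t\ge\phi_\infty\}$ minimizes the Bayes risk (1.2). The minimum is*

$$1-\pi+c(1-\pi)\,v_\infty\Big(\frac\pi{1-\pi}\Big).$$

(iii) *Each $Gv_n$ has exactly one positive root $\phi_{n+1}$. Formula (5.1), the smoothness assertions of Lemma 5.1 and the variational inequalities (5.2) hold when $(w,Jw,r[w])$ is $(v_n,v_{n+1},\phi_{n+1})$ or $(V,V,\phi_\infty)$.*

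(iv) *The thresholds $\phi_n$ increase to $\phi_\infty$, and for $\phi\ge0$ and $n\ge1$,*

$$V(\phi)\le\mathbb E_0^\phi\int_0^{\tau_{\phi_n}}e^{-\lambda t}g(\Phi_t)\,dt\le V(\phi)+\frac1c\Big(\frac{\lambda_0}{\lambda+\lambda_0}\Big)^n.$$

PROOF. Part (i) is Lemma 4.2. Lemmas 5.1 and 4.1 give $\phi_\infty=r[V]=\phi_*$, so (ii) follows from Corollary 3.1 and Lemma 2.1. Part (iii) is Lemma 5.1 applied to $w=v_n$ and to $w=V=JV$.

By (i) and (iii), the sets $\{v_n<0\}=[0,\phi_n)$ increase to $\{V<0\}=[0,\phi_\infty)$. Hence $\phi_n\uparrow\phi_\infty$. The first inequality in (iv) is the definition of $V$. The second is (3.4) with $b=\phi_n$, because $-V(\phi_n)=v_n(\phi_n)-V(\phi_n)\le q^n/c$. $\square$

REMARK 5.2. The proof does not need the alarms to be finite, but they are. We have $\Phi_{n+1}\ge\Phi_{n,n+1}(0)$, and these lower bounds are i.i.d. under $\mathbb P_0$. Their law has unbounded support: on $\{T_1>1\}$, the variable $\Phi_{0,1}(0)$ is at least $Y_{0,1/2}(0)>0$ times an independent lognormal variable. Thus $\tau_r$, and likewise $\sigma_r$, has a geometric tail under $\mathbb P_0$, uniformly in $\phi$. Under $\mathbb P$, the optimal alarm has risk at most $1$, so its expected delay is at most $1/c$.

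**6. Several Wiener and compound Poisson processes.** Let a $d$-dimensional Wiener process $\vec X$ acquire the drift $\vec\mu\ne0$ at time $\Theta$. At the same time, let $\ell$ compound Poisson processes, independent of each other and of $\vec X$ given $\Theta$, change from $(\lambda_0^{(i)},\nu_0^{(i)})$ to $(\lambda_1^{(i)},\nu_1^{(i)})$, where $\nu_1^{(i)}\ll\nu_0^{(i)}$ for $1\le i\le\ell$.

Following [4], Section 5, set $\mu\triangleq\|\vec\mu\|$ and $X\triangleq\vec\mu\cdot\vec X/\mu$, and merge the arrivals. We keep the label of the source in each mark, since dropping it can lose information. The merged process has marks in $\{1,\dots,\ell\}\times E$ and characteristics

$$\lambda_j\triangleq\sum_{i=1}^\ell\lambda_j^{(i)},\qquad\nu_j(\{i\}\times A)\triangleq\frac{\lambda_j^{(i)}}{\lambda_j}\,\nu_j^{(i)}(A),\qquad j=0,1.$$

The likelihood ratio of all the observations is then (2.1), and (P3) holds for the filtration generated by all of them. No other property of $\mathbb F$ was used. Theorem 5.1 therefore holds as stated, with the risk minimized over all stopping times of this larger filtration.

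## APPENDIX

**A.1. An increasing solution of $\mathcal A_0\psi=\beta\psi$.** As noted in [4], the solutions can be expressed through Kummer's functions. Here is a direct check. Let $\theta>0>-\alpha$ be the roots of $\frac{\mu^2}2x(x-1)+ax=\beta$, so that

$$\beta=\frac{\mu^2}2\alpha\theta,\qquad a=\frac{\mu^2}2(1+\alpha-\theta).$$

With $\xi\triangleq1+\mu^2ys/(2\lambda)$, put

$$\psi(y)\triangleq\int_0^\infty e^{-s}s^{\alpha-1}\xi^\theta\,ds.$$

This function is positive and increasing, and it may be differentiated under the integral sign. Since $y\,\partial_y\xi=s\,\partial_s\xi=\xi-1$,

$$\begin{aligned}e^{-s}s^{\alpha-1}(\mathcal A_0-\beta)\xi^\theta&=\frac{\mu^2\theta}2\,e^{-s}s^{\alpha-1}\xi^{\theta-2}\big[s\xi-\alpha\xi-(\theta-1)(\xi-1)\big]\\&=-\frac{\mu^2\theta}2\,\partial_s\big(e^{-s}s^\alpha\xi^{\theta-1}\big).\end{aligned}$$

The last expression integrates to zero over $s\in(0,\infty)$. Hence $\mathcal A_0\psi=\beta\psi$.
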